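\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\mathrm{Tail}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\eosc}{ess\,osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal modulus of continuity for nonlocal filtration equations]{The optimal modulus of continuity for sign-changing solutions of nonlocal filtration equations with general kernel}
\author{Claude}
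\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal interior modulus of continuity of locally bounded weak solutions to
\[
\de_t u-L\phi(u)=0,
\]
where $L$ has a bounded, measurable kernel of order $2s\in(0,2)$ and $\phi$ is any nonlinearity of porous media or fast diffusion type, that is, $A^{-1}\le X\phi'(X)/\phi(X)\le A$. The modulus is given by an explicit integral of $|\log|\phi(X)/\phi(-X)||$. This yields a necessary and sufficient condition on $\phi$ for the De Giorgi--Nash--Moser theorem. For $\phi(X)=X_+^{m_1}-X_-^{m_2}$, all solutions are H\"older continuous if and only if $m_1=m_2$. Otherwise the optimal modulus is $\exp(-c\sqrt{\log(1/r)})$.
\end{abstract}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary: 35R09, 35B65; Secondary: 47G20, 35K65.

\tableofcontents

\section{Introduction}
\subsection{The Problem}
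Let $n\ge2$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be open. This paper concerns solutions, of either sign, to
\begin{equation}\label{eq:main}
\de_t u-L\phi(u)=0\quad\text{in }\Omega_T=\Omega\times(0,T],\qquad
Lv(x,t)=\mathrm{p.v.}\int_{\R^n}(v(y,t)-v(x,t))K(x,y;t)\,dy.
\end{equation}
The kernel is measurable and, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:kernel}
\lambda|x-y|^{-n-2s}\le K(x,y;t)=K(y,x;t)\le\Lambda|x-y|^{-n-2s}.
\end{equation}
The function $\phi:\R\to\R$ is continuous, strictly increasing and locally Lipschitz away from $0$, with $\phi(0)=0$. For some $A\ge1$ it satisfies
\begin{equation}\label{eq:phi}
\frac1A\le\frac{X\phi'(X)}{\phi(X)}\le A\quad\text{for a.e. }X\neq0 .
\end{equation}
This is the customary growth condition for generalized porous media and fast diffusion equations; see \cite{DK}. It allows the diffusion to be degenerate, singular, or each in turn at different amplitudes. It imposes no relation between the positive and the negative phase. The example to keep in mind is
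\begin{equation}\label{eq:two}
\phi(X)=X_+^{m_1}-X_-^{m_2},\qquad m_1,m_2>0,\qquad X_\pm=\max\{\pm X,0\}.
\end{equation}

\subsection{The Context}
For linear $\phi$, H\"older continuity with measurable kernels is a theorem of Caffarelli, Chan and Vasseur \cite{CCV}. The nonlinear theory began with Athanasopoulos and Caffarelli \cite{AC}. For rough kernels and globally bounded solutions it was developed by de Pablo, Quir\'os and Rodr\'iguez \cite{dPQR16,dPQR18} and by Athanasopoulos, Caffarelli and Milakis \cite{ACM}. These works prove continuity for wide classes of nonlinearities, and H\"older continuity when the nonlinearity resembles a single power at the origin.

Our starting point is the interior theorem of Kim, Lee and Prasad \cite{KLP}: if $\phi(X)=|X|^{m-1}X$ with $m>0$, then locally bounded local solutions are H\"older continuous. For the same $\phi$, Li \cite{Li} obtained a modulus of continuity when the tail is only integrable in time. For the nonlocal Stefan problem, which lies outside \eqref{eq:phi}, a logarithmic modulus was proved in \cite{KLP2}.

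These results leave a basic question unanswered: for which $\phi$ does the De Giorgi--Nash--Moser theorem hold? The class \eqref{eq:phi} is invariant under all the scalings of the equation, and both $\phi$ and $\phi^{-1}$ are locally H\"older continuous. One might therefore expect the theorem to hold throughout this class. We show that it does not, and we find the optimal modulus of continuity for every $\phi$ in the class.

\subsection{Main Ideas}
Think of $u$ as heat content and of $v=\phi(u)$ as temperature. For odd $\phi$, the phase with the larger $|u|$ also has the larger $|v|$. That phase fixes one intrinsic time scale, and the alternative between being close to $0$ and away from $0$ works as in \cite{DF,Liao,KLP}. For general $\phi$ the phases may be \emph{crossed}: one has the larger heat content and the other has the larger temperature. Their time scales then differ by a factor $D$ which is not bounded along the iteration. This raises two issues.
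\begin{itemize}
\item[1.] The oscillation must still be reduced by a factor independent of $D$, within $O(\log D)$ dyadic scales.
\item[2.] We must show that a solution can really lose about $\log D$ scales, at every amplitude in succession.
\end{itemize}

For the first issue we add up, over $O(\log D)$ scales, the heat that the slow phase receives through long jumps. If the sum is large, the extremum of the slow phase improves. This rests on the ``good term'' of \cite{CCV} and on a version of the weak Harnack inequality with $L^1$ tail of Kassmann and Weidner \cite{KW}. If the sum is small, a logarithmic energy estimate shows that the slow phase survives until the final time, and it then cools the fast phase. That estimate loses a factor $\log D$, which we recover by choosing the best of $\log D$ scales.

For the second issue we design a kernel which heats a cold ball uniformly, except for a tiny core. When the ball passes into the fast phase, it heats the core at a rate larger by a power of $D$. We then repeat the process inside the core.

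\subsection{Main Results}
Put $\textbf{data}=\{n,s,A,\lambda,\Lambda\}$. We measure the asymmetry of $\phi$ by
\begin{equation}\label{eq:N}
\kappa(\ell)=\Big|\log\frac{\phi(\ell)}{|\phi(-\ell)|}\Big|\quad(\ell>0),\qquad
\mathcal N(\ell)=\int_\ell^1\big(1+\kappa(\xi)\big)\frac{d\xi}{\xi}\quad(0<\ell\le1).
\end{equation}
The function $\mathcal N$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. Hence
\[
\mu_\phi(r)=\mathcal N^{-1}\big(\log(1/r)\big),\qquad 0<r\le1,
\]
is a modulus of continuity. For odd $\phi$ we have $\mu_\phi(r)=r$. We write $Q_r=B_r\times(-r^{2s},0]$; weak solutions are defined in Section~\ref{sec:prel}.

\begin{thm}\label{thm:upper}
Assume \eqref{eq:kernel} and \eqref{eq:phi}. There is $\alpha=\alpha(\textbf{data})>0$ such that every locally bounded, local weak solution of \eqref{eq:main} satisfies
\[
\eosc_{z_0+Q_r}u\le2\,\mu_\phi(r^\alpha)\quad\text{for all small }r,
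\]
uniformly for $z_0$ in compact subsets of $\Omega_T$.
\end{thm}

The scale invariant form of this estimate is Theorem~\ref{thm:quant}. For every $\phi$, the modulus is optimal up to the value of $\alpha$.

\begin{thm}\label{thm:lower}
There are $\Lambda,\gamma>0$, depending only on $n,s,A$, with the following property. For every $\phi$ satisfying \eqref{eq:phi} there are kernels $K_1,K_2$ satisfying \eqref{eq:kernel} with $\lambda=1$, and corresponding globally bounded weak solutions $u_1,u_2$ in a neighbourhood of the origin of $\R^{n+1}$, such that
\[
\max_{i=1,2}\ \eosc_{Q_r}u_i\ge\tfrac14\,\mu_\phi(r^\gamma)\quad\text{for all small }r.
\]
\end{thm}

\begin{cor}[Criterion for H\"older regularity]\label{cor:iff}
Let $\phi$ satisfy \eqref{eq:phi}. All locally bounded, local weak solutions of \eqref{eq:main}, for all $\lambda,\Lambda$ and all kernels \eqref{eq:kernel}, are locally H\"older continuous if and only if
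\begin{equation}\label{eq:crit}
\limsup_{\ell\to0}\frac1{\log(1/\ell)}\int_\ell^1\Big|\log\frac{\phi(\xi)}{|\phi(-\xi)|}\Big|\,\frac{d\xi}{\xi}<\infty .
\end{equation}
\end{cor}

\begin{cor}[Liouville]\label{cor:lio}
Under \eqref{eq:kernel} and \eqref{eq:phi}, bounded weak solutions in $\R^n\times(-\infty,T)$ are constant, whether or not \eqref{eq:crit} holds.
\end{cor}

\begin{rem}
Here are three consequences.
\begin{itemize}
\item[(a)] For \eqref{eq:two}, $\mathcal N(\ell)=\log\frac1\ell+\frac12|m_1-m_2|\log^2\frac1\ell$. The case $m_1=m_2$ is the theorem of \cite{KLP}. That theorem fails whenever $m_1\ne m_2$, and the optimal modulus is then $\exp(-c\sqrt{\log(1/r)})$, up to the value of $c$. By \eqref{eq:lip} below, no $\phi$ in the class has a modulus of worse type.
\item[(b)] A logarithmic asymmetry already destroys H\"older continuity: \eqref{eq:crit} fails for $\phi(X)=X_+^m/\log(e+1/|X|)-X_-^m$.
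\item[(c)] For $\phi(X)=\sigma X_+^m-X_-^m$ with $\sigma>0$, and ellipticity constants as in Theorem~\ref{thm:lower}, the optimal H\"older exponent is comparable to $1/(1+|\log\sigma|)$. This includes the piecewise linear case $m=1$.
\end{itemize}
\end{rem}

\begin{rem}
The kernels in Theorem~\ref{thm:lower} depend on time and have a large, fixed ellipticity ratio. We do not decide whether Theorem~\ref{thm:upper} can be improved for the particular operator $L=-(-\Delta)^s$.
\end{rem}

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:cacc} and~\ref{sec:dg} contain the energy estimates and the De Giorgi lemmas. Section~\ref{sec:zero} reduces the oscillation near the zero set, and Section~\ref{sec:mod} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:lio}. Section~\ref{sec:opt} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:iff}.

\section{Preliminaries}\label{sec:prel}
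The letters $c,C$ denote positive constants depending only on \textbf{data}, which we call universal. We write $f\eqsim g$ if $cg\le f\le Cg$. Throughout, $v=\phi(u)$ and $\beta=\phi^{-1}$. The function $\beta$ also satisfies \eqref{eq:phi}. Integrating \eqref{eq:phi} gives
\begin{equation}\label{eq:pow}
\tau^A\le\frac{\phi(\tau X)}{\phi(X)}\le\tau^{1/A},\qquad
\tau^A\le\frac{\beta(\tau X)}{\beta(X)}\le\tau^{1/A}\qquad(0<\tau\le1,\ X\ne0).
\end{equation}
Consequently
\begin{equation}\label{eq:beta}
\beta'\eqsim\beta(Y)/Y\quad\text{a.e. between $Y/16$ and $Y$, for every }Y\ne0,
\end{equation}
and
\begin{equation}\label{eq:lip}
|\kappa(\ell)-\kappa(\ell')|\le A\,|\log(\ell/\ell')|.
\end{equation}

For $\theta>0$ let $Q_r(\theta)=B_r\times(-\theta r^{2s},0]$. For a cylinder $Q=B_r\times I$ let
\[
\tl(f;Q)=r^{2s}\esup_{t\in I}\int_{|y|>r}\frac{|f(y,t)|}{|y|^{n+2s}}\,dy .
\]
We also set $\E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))K(x,y;t)\,dx\,dy$.

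\begin{defn}
A measurable function $u:\R^n\times(0,T]\to\R$ is a locally bounded, local weak solution of \eqref{eq:main} if the following holds. For all balls $B\Subset\Omega$ and compact intervals $I\subset(0,T]$,
\[
u\in L^\infty(B\times I),\qquad v\in L^2(I;W^{s,2}(B)),\qquad \esup_{t\in I}\int_{\R^n}\frac{|v(y,t)|}{(1+|y|)^{n+2s}}\,dy<\infty,
\]
and $\iint u\,\de_t\psi\,dx\,dt=\int\E(v,\psi)\,dt$ for all $\psi\in C_c^\infty(\Omega\times(0,T))$.
\end{defn}

In Sections~\ref{sec:cacc}--\ref{sec:mod}, $u$ is such a solution and inequalities hold almost everywhere. After a translation, all cylinders are assumed to be compactly contained in $\Omega_T$.

\emph{Scaling.} Let $r,\ell,\omega>0$ and $\theta=\ell/\omega$. Then $\pm\ell^{-1}u(rx,\theta r^{2s}t)$ solves an equation of the same form with the same \textbf{data}. Its nonlinearity is $\pm\omega^{-1}\phi(\pm\ell X)$, and $Q_r(\theta)$ becomes $Q_1$.

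\emph{Chain rule.} Let $f$ be Lipschitz and monotone, let $F'=f\circ\phi$, and let $\psi=\psi(x)$ be Lipschitz with compact support in $\Omega$. Then $\int F(u)\psi^2dx$ has an absolutely continuous representative in $t$, and
\begin{equation}\label{eq:chain}
\frac{d}{dt}\int F(u)\psi^2\,dx=-\E\big(v,f(v)\psi^2\big).
\end{equation}
This is the standard argument of \cite[Lemma 1.5]{AL}: since $F$ is convex or concave, forward and backward difference quotients in time give the two opposite inequalities.

We use two more standard facts. The fractional Sobolev inequality \cite[Theorem 6.5]{DPV} and H\"older's inequality give, for $f$ compactly supported in space,
\begin{equation}\label{eq:sob}
\int_I\int|f|^{2(1+2s/n)}\,dx\,dt\le C\Big(\esup_{I}\int f^2\,dx\Big)^{2s/n}\int_I\E(f,f)\,dt .
\end{equation}
Finally, let $b>1$ and $0\le Y_{i+1}\le Cb^iY_i^{1+2s/n}$. If $Y_0$ is small in terms of $C,b,n,s$, then $Y_i\to0$ \cite[Chapter I, Lemma 4.1]{DiB}.

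\section{Caccioppoli Estimates}\label{sec:cacc}
For $k\in\R$ put
\[
\g_k=\int_{\min\{v,k\}}^k(k-\xi)\beta'(\xi)\,d\xi .
\]
The first estimate is the usual one. Its third term is the good term.

\begin{lem}\label{lem:cacc}
Suppose that $v\ge a$ in $Q_1$ and $\tl((a-v)_+;Q_1)\le\delta$. Let $k\le a+\delta$ and $w=(k-v)_+$. Let $0<d<\rho\le1$, and let $0\le\psi\le1$ be supported in $\overline{B}_{\rho-d}$ with $|\nabla\psi|\le2/d$. Then, for a.e. $t\in(-1,0)$,
\[
\frac d{dt}\int\g_k\psi^2\,dx+\E(w\psi,w\psi)+\iint(w\psi^2)(x)\,(v-k)_+(y)\,K\,dx\,dy\le\frac{C\delta^2}{d^{\,n+2}}\,\big|\{v(\cdot,t)<k\}\cap B_\rho\big|.
\]
\end{lem}
\begin{proof}
By \eqref{eq:chain}, the first term equals $\E((v-k)_+,w\psi^2)-\E(w,w\psi^2)$. Since $w\,(v-k)_+=0$, expanding these two forms shows that the left-hand side equals
\[
\frac12\iint w(x)w(y)|\psi(x)-\psi(y)|^2K\,dx\,dy .
\]
By symmetry we may restrict to $x\in B_\rho$, where $w(x)\le\delta$. The integral over $y\in B_1$ is at most $C\delta d^{-2}$. Outside $B_1$ we have $w\le\delta+(a-v)_+$, so the remaining integral is at most $C\delta d^{-n-2s}$.
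\end{proof}

The second estimate bounds the size of the positive phase by the $L^1$ norm of the temperature. The maximal temperature enters only through its logarithm.

\begin{lem}\label{lem:log}
Let $N\ge1$ and $\phi(-1)=-1$. Suppose that $|u|\le1$ and $v\le2^N$ in $Q_1$, and put $w=(v+\frac12)_+$. Then, for a.e. $t\in(-\frac12,0)$,
\[
\big|\{u(\cdot,t)\ge0\}\cap B_{1/2}\big|\le CN\iint_{Q_1}w\,dy\,d\tau+C\int_{-1}^0\int_{|y|>1}\frac{w}{|y|^{n+2s}}\,dy\,d\tau .
\]
\end{lem}
\begin{proof}
Consider the increasing, concave function
\[
f(z)=\frac z{1+z}+\frac{\log(1+z)}N,\qquad z\ge0 .
\]
For $z\le2^N+\frac12$ we have $f(z)\le3\min\{z,1\}$ and $f'(z)\ge\frac1{N(1+z)}$. Hence $f(z)^2/f'(z)\le18Nz$ in this range. Let
\[
F(X)=\int_{-1}^Xf\big((\phi(\xi)+\tfrac12)_+\big)\,d\xi .
\]
Then $0\le F(u)\le6w$ in $Q_1$. By \eqref{eq:pow}, $F(0)\ge f(\frac14)|\beta(-\frac14)|\ge c$.

Take a cutoff $\psi$ with $\psi=1$ on $B_{1/2}$ and support in $B_{3/4}$. We abbreviate $f_x=f(w(x,t))$, and likewise for $v,w,\psi$. Let $x,y\in B_1$. Distinguishing whether $w_x$ or $w_y$ vanishes, we see that
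\[
(v_x-v_y)(f_x\psi_x^2-f_y\psi_y^2)\ge(w_x-w_y)(f_x\psi_x^2-f_y\psi_y^2).
\]
Suppose $w_x>w_y$. We have the identity
\[
(f_x-f_y)(f_x\psi_x^2-f_y\psi_y^2)=(f_x\psi_x-f_y\psi_y)^2-f_xf_y(\psi_x-\psi_y)^2,
\]
and $f_x-f_y\ge f'(w_x)(w_x-w_y)$ by concavity. Therefore
\[
(v_x-v_y)(f_x\psi_x^2-f_y\psi_y^2)\ge-\frac{f(w_x)^2}{f'(w_x)}(\psi_x-\psi_y)^2\ge-CNw_x|x-y|^2 .
\]
For $x\in B_1$ and $y\notin B_1$ we simply use $(v_x-v_y)f_x\psi_x^2\ge-3w_y\psi_x^2$. Now \eqref{eq:chain} gives
\[
\frac d{dt}\int F(u)\psi^2\,dx\le CN\int_{B_1}w\,dy+C\int_{|y|>1}\frac w{|y|^{n+2s}}\,dy .
\]
Integrate from $t'$ to $t$ and average over $t'\in(-1,-\frac12)$. The two bounds for $F$ finish the proof.
\end{proof}

\section{De Giorgi Lemmas}\label{sec:dg}
In this section the constants also depend on a number $A_1\ge1$, which will be universal in all applications. Both lemmas will be applied to $-u$ as well as to $u$.

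\begin{lem}\label{lem:dg}
There is $\nu>0$ with the following property. Suppose that $v\ge a$ in $Q_r(\theta)$, that $\tl((a-v)_+;Q_r(\theta))\le\delta$, and that
\[
A_1^{-1}\theta(k-v)_+^2\le\g_k\le A_1\theta(k-v)_+^2\quad\text{in }Q_r(\theta)\quad\text{for all }k\in[a+\tfrac34\delta,a+\delta].
\]
If $|\{v<a+\delta\}\cap Q_r(\theta)|\le\nu|Q_r(\theta)|$, then $v\ge a+\frac34\delta$ in $Q_{r/2}(\theta)$.
\end{lem}
\begin{proof}
By scaling, let $r=\theta=1$. Set
\[
k_i=a+\tfrac34\delta+2^{-i-2}\delta,\qquad\rho_i=\tfrac12+2^{-i-1},\qquad I_i=(-\rho_i^{2s},0),\qquad Y_i=|\{v<k_i\}\cap Q_{\rho_i}|.
\]
Use Lemma~\ref{lem:cacc} with $k=k_i$, $\rho=\rho_i$, $d=2^{-i-3}$ and $\psi=1$ on $B_{\rho_{i+1}}$. Multiply by a cutoff in time which vanishes at $-\rho_i^{2s}$ and equals $1$ on $I_{i+1}$, and integrate. This gives
\[
\esup_{I_{i+1}}\int(w\psi)^2\,dx+\int_{I_{i+1}}\E(w\psi,w\psi)\,dt\le C2^{(n+2)i}\delta^2Y_i .
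\]
Since $w\ge2^{-i-3}\delta$ where $v<k_{i+1}$, inequality \eqref{eq:sob} yields $Y_{i+1}\le Cb^iY_i^{1+2s/n}$ with $b=b(n,s)$. Thus $Y_i\to0$ if $\nu$ is small.
\end{proof}

The next lemma is modelled on \cite[Theorem 1.9]{KW}. It is essential that the gain is linear in $H$, because we shall add up many small gains. Let $\varsigma=2^{-2/s}$, so that $\varsigma^{2s}=\frac1{16}$.

\begin{lem}\label{lem:growth}
Suppose that $v\ge a$ in $Q_r(\theta)$ and that $A_1^{-1}\theta\le\beta'\le A_1\theta$ on $[a,a+\delta]$. Put
\[
H=\frac1\theta\int_{-\theta r^{2s}}^{-\theta r^{2s}/2}\int_{\R^n}\frac{(v-a)_+}{(r+|y|)^{n+2s}}\,dy\,dt .
\]
Then, for a constant $c_0=c_0(\textbf{data},A_1)>0$,
\[
v\ge a+c_0\min\{H,\delta\}-\tl\big((a-v)_+;Q_r(\theta)\big)\quad\text{in }Q_{\varsigma r}(\theta).
\]
\end{lem}
\begin{proof}
Let $r=\theta=1$ and $m=\min\{H,\delta\}$. We may assume that $m>0$ and that the tail is at most $c_0m$, since otherwise there is nothing to prove. We shall use a bounded number of levels $k\le m$, each a fixed multiple of $m$. At the end we choose $c_0$ so small that $c_0m\le k/4$ for all of them.

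Take a cutoff $\psi$ with $\psi=1$ on $B_{1/2}$ and support in $B_{3/4}$. Define
\[
Y_k(t)=\frac1{k^2}\int\g_{a+k}\psi^2\,dx,\qquad h(t)=\int_{\R^n}\frac{(v-a)_+}{(1+|y|)^{n+2s}}\,dy .
\]
In $Q_1$ the function $w=(a+k-v)_+$ satisfies $w\le k$ and $\g_{a+k}\eqsim w^2$. Hence
\begin{equation}\label{eq:Y}
c\,\big|\{v(\cdot,t)<a+\tfrac k2\}\cap B_{1/2}\big|\le Y_k(t)\le C,\qquad\int w\psi^2\,dx\ge ckY_k(t).
\end{equation}
For $x\in B_1$ we have $\int(v-a-k)_+(y)K\,dy\ge\lambda(h-Ck)_+$. So Lemma~\ref{lem:cacc}, with $k$ in place of $\delta$, gives
\[
Y_k'+\frac ck\,hY_k\le C_1 .
\]
In particular,
\begin{equation}\label{eq:ode}
Y_k'\le C_1\qquad\text{and}\qquad\int_{-1}^0hY_k\,dt\le C_2k .
\end{equation}
By \eqref{eq:Y} there are $y_0,c_1>0$ such that $Y_k(t)\le y_0$ implies $h(t)\ge c_1k$.

Let $\tau=y_0/(2C_1)$ and $k_i=\eps^im$, with $\eps$ small. Since $\int_{-1}^{-1/2}h\,dt\ge m$, by \eqref{eq:ode} there is $t_1\in[-1,-\frac12]$ with $Y_{k_1}(t_1)\le y_0/2$. Suppose that $Y_{k_i}(t_i)\le y_0/2$. Then $Y_{k_i}\le y_0$, and so $h\ge c_1k_i$, on $[t_i,t_i+\tau]\cap[-1,0]$. If $t_i+\tau<0$, then \eqref{eq:ode} provides $t_{i+1}\in[t_i+\frac\tau2,t_i+\tau]$ with
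\[
Y_{k_{i+1}}(t_{i+1})\le\frac{2C_2\eps}{c_1\tau}\le\frac{y_0}2 .
\]
After at most $1+2/\tau$ steps we reach $t=0$. Thus $h\ge cm$ on $(-\frac12,0)$.

Using \eqref{eq:ode} and \eqref{eq:Y} once more, we get
\[
\big|\{v<a+\tfrac k2\}\cap\big(B_{1/2}\times(-\tfrac12,0]\big)\big|\le Ck/m .
\]
This cylinder contains $Q_{2\varsigma}$. Choose $k/m$ so small that Lemma~\ref{lem:dg} applies in $Q_{2\varsigma}$, with $k/2$ in place of $\delta$. It gives $v\ge a+\frac38k\ge a+c_0m$ in $Q_\varsigma$.
\end{proof}

\section{Analysis near the set $\{u\approx0\}$ where the phases meet}\label{sec:zero}
The two propositions below hold for all sufficiently small universal constants $\eps_0,\eta\in(0,\frac12)$. In the first, one phase dominates both $u$ and $v$.

\begin{prop}\label{prop:dom}
Let $\phi(1)=1$. Suppose that $|u|\le1$ and $|v|\le1$ in $Q_1$, and that $\tl((|v|-1)_+;Q_1)\le\eps_0$. Then, for a universal $\rho>0$, either $v\ge\frac18$ in $Q_\rho$ or $v\le1-\eta$ in $Q_\rho$.
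\end{prop}
\begin{proof}
For $k\in[\frac18,\frac12]$ we have $\g_k\eqsim(k-v)_+^2$ in $Q_1$. Where $v\ge\frac1{16}$ this follows from \eqref{eq:beta}. Where $v<\frac1{16}$ both sides are comparable to $1$, because $\g_k\le(k-v)(\beta(k)-u)\le3$. Hence Lemma~\ref{lem:dg} is available with $a=-1$ and $\delta=\frac32$. If $|\{v<\frac12\}\cap Q_1|\le\nu|Q_1|$, it gives $v\ge\frac18$ in $Q_{1/2}$.

Otherwise there is an integer $0\le j\le C$ such that $\{v<\frac12\}$ has measure at least $c$ in $B_1\times(-2^{-j},-2^{-j-1})$. Apply Lemma~\ref{lem:growth} to $-u$ with $a=-1$, $\delta=\frac12$, $\theta=1$ and $r^{2s}=2^{-j}$. Here $H\ge c$, so $v\le1-c+\eps_0$ in $Q_{\varsigma r}$.
\end{proof}

The crossed case is the heart of the proof. Note that $\eta$ depends neither on $h$ nor on $\omega$.

\begin{prop}\label{prop:cross}
Let $\phi(-1)=-1$, $0<h\le1$ and $\omega=\phi(h)\ge1$. Suppose that
\[
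-1\le u\le h\quad\text{in }Q_1,\qquad\tl\big(\dist(v,[-1,\omega]);Q_1\big)\le\eps_0 .
\]
Then, with $\rho=(2\omega/h)^{-C}$, either $v\ge-1+\eta$ in $Q_\rho$ or $v\le(1-\eta)\omega$ in $Q_\rho$.
\end{prop}
\begin{proof}
Let $w=(v+\frac12)_+$ and $N=\lceil\log_2(2\omega)\rceil$. For $j\ge0$ put
\[
r_j=2^{-j/(2s)},\qquad Q^j=Q_{r_j}=B_{r_j}\times(-2^{-j},0],\qquad
H_j=\int_{-2^{-j}}^{-2^{-j-1}}\int_{\R^n}\frac{w}{(r_j+|y|)^{n+2s}}\,dy\,dt .
\]
A universal $\eps\in(0,\frac14)$ will be fixed in Case 2, independently of $\eps_0$. Set $J=3N+\lceil\log_2(1/\eps)\rceil$.

\textbf{Case 1: $\sum_{j<J}H_j\ge\eps$.} Let $a_j=\einf_{Q^j}v$ and $a_{-1}=-1$. This sequence is nondecreasing. If $a_{J+4}\ge-\frac34$ we are done, so assume the contrary. By \eqref{eq:beta}, Lemma~\ref{lem:growth} applies in $Q^j$ with $a=a_j$, $\delta=\frac14$ and $\theta=1$. As $(v-a_j)_+\ge w$, it gives
\begin{equation}\label{eq:gain}
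a_{j+4}-a_j\ge c_0\min\{H_j,\tfrac14\}-T_j\quad(0\le j<J),\qquad T_j=\tl\big((a_j-v)_+;Q^j\big).
\end{equation}
Splitting the tail into the annuli $B_{r_i}\setminus B_{r_{i+1}}$ and the exterior of $B_1$, we find
\[
T_j\le C\sum_{i=-1}^{j-1}2^{i-j}(a_j-a_i)+2^{-j}\eps_0 .
\]
For fixed $p=j-i$, the differences $a_j-a_{j-p}$ with $j<J$ add up to at most $p(a_J+1)$. Hence $\sum_{j<J}T_j\le C(a_J+1)+2\eps_0$. Summing \eqref{eq:gain} therefore gives
\[
c_0\eps\le C(a_{J+4}+1)+2\eps_0 .
\]
If $\eps_0\le c_0\eps/4$, then $v\ge-1+c\eps$ in $Q^{J+4}$. This is the first alternative.

\textbf{Case 2: $\sum_{j<J}H_j<\eps$.} For $0\le i<N$ define
\[
E_i=\frac1{r_i^{n+2s}}\iint_{Q^i}w\,dy\,dt,\qquad F_i=\int_{-2^{-i}}^0\int_{|y|>r_i}\frac w{|y|^{n+2s}}\,dy\,dt .
\]
These are the two integrals in Lemma~\ref{lem:log} once $Q^i$ is rescaled to $Q_1$. The times $t>-2^{-J}$ contribute to each of them at most
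\[
C2^{i-J}\omega\le C\eps2^{-N}\le C\eps/N .
\]
A time $t\in(-2^{-j},-2^{-j-1})$ with $j<J$ contributes only when $i\le j$. Moreover,
\[
\sum_{i\le j}\frac{\mathbf 1_{\{|y|<r_i\}}}{r_i^{n+2s}}+\max_{i\le j}\frac{\mathbf 1_{\{|y|>r_i\}}}{|y|^{n+2s}}\le\frac C{(r_j+|y|)^{n+2s}} .
\]
It follows that $\sum_{i<N}E_i\le C\eps$ and $\max_{i<N}F_i\le C\eps$. So there is an index $i<N$ with $NE_i+F_i\le C\eps$.

We now fix $\eps$ so small that Lemma~\ref{lem:log} gives
\[
\big|\{v(\cdot,t)<0\}\cap B_{r_i/2}\big|\ge\tfrac12|B_{r_i/2}|\quad\text{for a.e. }t\in(-\tfrac12r_i^{2s},0).
\]
Apply Lemma~\ref{lem:growth} to $-u$ with $a=-\omega$, $\delta=\omega/2$, $r=r_i$ and $\theta=h/(2\omega)\le\frac12$. Its hypothesis on $\beta'$ holds by \eqref{eq:beta}. The measure bound gives $H\ge c\omega$, while the tail is at most $\eps_0\le\eps_0\omega$. For small $\eps_0$ we obtain $v\le(1-c)\omega$ in $Q_{\varsigma r_i}(\theta)$. This cylinder contains $Q_\rho$, so the second alternative holds.
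\end{proof}

\section{The Modulus of Continuity}\label{sec:mod}
\begin{thm}\label{thm:quant}
There is $C_*=C_*(\textbf{data})$ with the following property. Let $M>0$, $\omega_M=\max\{\phi(M),|\phi(-M)|\}$ and $\theta_M=M/\omega_M$. Suppose that
\[
|u|\le M\quad\text{in }Q_R(\theta_M),\qquad\tl\big(\phi(u);Q_R(\theta_M)\big)\le\omega_M .
\]
Then, for every $\ell_*\in(0,M]$,
\[
\eosc_{Q_r(\theta_M)}u\le2\ell_*\qquad\text{whenever}\qquad
\log\frac Rr\ge C_*\Big(1+\kappa(M)^2+\int_{\ell_*}^M\big(1+\kappa(\xi)\big)\frac{d\xi}\xi\Big).
\]
\end{thm}

We denote the expression in the large brackets by $\mathcal M$. The proof occupies the next two subsections.

\subsection{Close to $0$}
Let $C_0=1+4\int_{|y|>1}|y|^{-n-2s}dy$. Given $\ell_-,\ell_+,r>0$, put
\[
\omega_\pm=|\phi(\pm\ell_\pm)|,\qquad\ell=\max\{\ell_-,\ell_+\},\qquad\omega=\max\{\omega_-,\omega_+\},\qquad Q=Q_r(\ell/\omega).
\]
We call $(\ell_-,\ell_+,r)$ \emph{admissible} if $-\ell_-\le u\le\ell_+$ in $Q$ and $\tl(v;Q)\le C_0\omega$. The triple $(M,M,R)$ is admissible. For an admissible triple and a cylinder $Q'=B_{r'}\times I'\subset Q$ we have
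\begin{equation}\label{eq:tails}
\tl\big(\dist(v,[-\omega_-,\omega_+]);Q'\big)\le C_0\Big(\frac{r'}r\Big)^{2s}\omega,\qquad
\tl(v;Q')\le C_0\Big(\frac14+\Big(\frac{r'}r\Big)^{2s}\Big)\omega .
\end{equation}
One step of the iteration runs as follows.

\emph{Dominant case.} Suppose that $\ell_+\ge\ell_-$ and $\omega_+\ge\omega_-$; the opposite ordering is symmetric. Shrink the radius by a universal factor, so that the first tail in \eqref{eq:tails} is at most $\eps_0\omega$. After scaling, Proposition~\ref{prop:dom} applies. In a cylinder $Q_{cr}(\ell/\omega)$, either $v\le(1-\eta)\omega_+$ or
\begin{equation}\label{eq:exit}
\omega/8\le v\le\omega .
\end{equation}
If \eqref{eq:exit} or its counterpart for $-v$ occurs, we stop.

\emph{Crossed case.} Suppose that $\ell_+<\ell_-$ and $\omega_+>\omega_-$; again the opposite ordering is symmetric. Put
\[
D=\frac{\ell_-\,\omega_+}{\ell_+\,\omega_-}>1 .
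\]
For $\xi\in[\ell_+,\ell_-]$ we can write
$\frac{\phi(\xi)}{|\phi(-\xi)|}=\frac{\omega_+}{\omega_-}\cdot\frac{\phi(\xi)}{\phi(\ell_+)}\cdot\frac{\phi(-\ell_-)}{\phi(-\xi)}$.
Thus \eqref{eq:pow} gives
\begin{equation}\label{eq:D}
A^{-1}\log D\le\kappa(\xi)\le A\log D\qquad\text{for all }\xi\in[\ell_+,\ell_-].
\end{equation}
Let $r_1^{2s}=\eps_0r^{2s}/(C_0D)$. Then $Q_{r_1}(\ell_-/\omega_-)\subset Q$, and on this cylinder the first tail in \eqref{eq:tails} is at most $\eps_0\omega_-$. We scale by $\ell_-$ and $\omega_-$ and apply Proposition~\ref{prop:cross}. One of the bounds $\omega_\pm$ improves by the factor $1-\eta$ in $Q_{r_2}(\ell_-/\omega_-)$, where $r_2=(2D)^{-C}r_1$.

In both cases, unless we stop, we multiply the improved $\omega_\pm$ by $1-\eta$ and update the corresponding $\ell_\pm$. Call the old value of that $\ell_\pm$ the \emph{level} $\xi$ of the step. By \eqref{eq:pow}, it is multiplied by a factor in $[(1-\eta)^A,(1-\eta)^{1/A}]$. The ratio $\ell/\omega$ changes by a bounded factor, and $\omega$ is at worst halved. After one more universal reduction of the radius, the second bound in \eqref{eq:tails} shows that the new triple is admissible. By \eqref{eq:D}, its radius $r'$ satisfies
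\begin{equation}\label{eq:cost}
\log(r/r')\le C\big(1+\kappa(\xi)\big).
\end{equation}

Starting from $(M,M,R)$, we perform steps as long as $\ell>\ell_*$ and we have not stopped. Let us add up the costs \eqref{eq:cost}. For each sign, the successive levels form a sequence $M=\xi_1>\xi_2>\cdots$ with $\log(\xi_i/\xi_{i+1})\eqsim1$. By \eqref{eq:lip},
\[
1+\kappa(\xi_{i+1})\le C\int_{\xi_{i+1}}^{\xi_i}\big(1+\kappa(\xi)\big)\frac{d\xi}\xi .
\]
So the steps with level $\xi\ge\ell_*$ cost at most $C\mathcal M$ in total.

A step with level $\xi<\ell_*$ reduces the smaller of $\ell_\pm$. It therefore belongs to the crossed case, and $\ell_*$ lies between $\ell_+$ and $\ell_-$. From \eqref{eq:D} we get
\[
\kappa(\xi)\le A^2\kappa(\ell_*),\qquad\log(\ell_*/\xi)\le\log D\le A\kappa(\ell_*).
\]
Hence there are at most $C(1+\kappa(\ell_*))$ such steps, and they cost at most $C(1+\kappa(\ell_*))^2$. This is at most $C\mathcal M$, because \eqref{eq:lip} implies
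\[
\kappa(\ell_*)^2\le\kappa(M)^2+2A\int_{\ell_*}^M\kappa(\xi)\frac{d\xi}\xi .
\]
Thus the iteration ends after finitely many steps, with a triple for which $\log(R/r)\le C\mathcal M$ and $\ell\ge c\ell_*$. If $\ell\le\ell_*$, then the oscillation of $u$ in $Q_r(\ell/\omega)$ is at most $2\ell_*$.

\subsection{Away from $0$}
Otherwise we have stopped, say with \eqref{eq:exit}. Put $\theta=\ell/\omega$. By \eqref{eq:beta}, $\beta'\eqsim\theta$ on $[\omega/8,\omega]$. Suppose that, for an interval $\mathcal I=[a,a+\delta]\subset[\omega/8,\omega]$ and a small universal $\eps_1$,
\begin{equation}\label{eq:away}
v\in\mathcal I\quad\text{in }Q_\rho(\theta),\qquad\tl\big(\dist(v,\mathcal I);Q_\rho(\theta)\big)\le\eps_1\delta .
\end{equation}
By \eqref{eq:exit} and \eqref{eq:tails}, this holds for $\mathcal I=[\omega/8,\omega]$ and some $\rho\eqsim r$.

Apply Lemma~\ref{lem:growth} to $u$ at the level $a$, and to $-u$ at the level $-a-\delta$. Since $(v-a)+(a+\delta-v)=\delta$, one of the two numbers $H$ is at least $c\delta$. So in $Q_{\varsigma\rho}(\theta)$ the values of $v$ lie in an interval $\mathcal I'\subset\mathcal I$ of length $(1-c)\delta$. For $\sigma\le\varsigma$ we then have $\tl(\dist(v,\mathcal I');Q_{\sigma\rho}(\theta))\le C\sigma^{2s}\delta$. Hence \eqref{eq:away} holds for $\mathcal I'$ and $\sigma\rho$, with a universal $\sigma$.

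Iterating, and using $\beta'\eqsim\theta$, we get $\eosc_{Q_{\sigma^i\rho}(\theta)}u\le CM(1-c)^i$. This is at most $2\ell_*$ after $C(1+\log(M/\ell_*))\le C\mathcal M$ steps.

In all cases we have found a cylinder $Q_{\tilde r}(\theta)$ in which the oscillation is at most $2\ell_*$, with $\log(R/\tilde r)\le C\mathcal M$ and $\theta\ge c(\ell_*/M)\theta_M$. It contains $Q_r(\theta_M)$ as soon as $\log(R/r)\ge C_*\mathcal M$. This proves Theorem~\ref{thm:quant}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given a compact subset of $\Omega_T$, choose first $M\ge1$ large and then $R$ small, so that the hypotheses of Theorem~\ref{thm:quant} hold at each of its points. Let $\alpha=1/(2C_*)$ and $\ell_*=\mu_\phi(r^\alpha)$. Then $C_*\mathcal M$ equals $\frac12\log\frac1r$ plus a constant independent of $r$. This is at most $\log(R/r)$ for small $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lio}]
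For large $M$, the hypotheses of Theorem~\ref{thm:quant} hold at every point and for every $R$. Let $R\to\infty$ with $r$ and $\ell_*$ fixed, and then let $\ell_*\to0$.
\end{proof}

\section{Optimality}\label{sec:opt}
In this section, universal constants depend only on $n,s,A$. Put $\sigma(\ell)=\phi(\ell)/|\phi(-\ell)|$ and $\kappa_\pm=(\log\sigma)_\pm$, so that $\kappa=\kappa_++\kappa_-$. Both $\kappa_+$ and $\kappa_-$ satisfy \eqref{eq:lip}.

\begin{prop}\label{prop:ex}
There are universal $\Lambda,c_*>0$ with the following property. For every $\phi$ satisfying \eqref{eq:phi} there are a kernel satisfying \eqref{eq:kernel} with $\lambda=1$, a time $T>0$, and a globally bounded weak solution $u$ in $B_5\times(0,T+1)$ such that, for all small $\ell$,
\[
\eosc_{(0,T)+Q_r}u\ge\frac\ell4\qquad\text{when}\qquad\log\frac1r=c_*\int_\ell^1\big(1+\kappa_+(\xi)\big)\frac{d\xi}\xi .
\]
\end{prop}

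\subsection{The parameters}
We use four large universal constants $P\ge8$, $\Gamma$, $N\ge10$ and $\sigma_0\ge2$, chosen in this order. In Lemmas~\ref{lem:hot}--\ref{lem:cold}, the constants $c,C$ are independent of all four.

Let $q=4^{-A-1}$. List those numbers $\ell\in\{q,q^2,\dots\}$ with $\sigma(\ell)\ge\sigma_0$ as $\ell_1>\ell_2>\cdots$.

Suppose first that the list is finite. Then $\kappa_+\le C$ near $0$, and it suffices to find a solution with oscillation $r^{2s}$. Let $E=B_7\setminus B_6$. Take $K=1$ on $(B_5\times E)\cup(E\times B_5)$ and $K=|x-y|^{-n-2s}$ elsewhere. Then $v=\phi(t)+|E|^{-1}\mathbf 1_E$ defines a solution with $u=t$ in $B_5$, as required.

From now on the list is infinite. For $j\ge1$ define $w_j,h_j,\omega_j,D_j>0$ by
\[
w_j=|\phi(-\ell_j)|,\qquad h_j\phi(h_j)=2\ell_jw_j,\qquad\omega_j=\phi(h_j),\qquad D_j=\frac{\omega_j}{w_j}=\frac{2\ell_j}{h_j}.
\]
We have $\ell_j\phi(\ell_j)=\frac12\sigma(\ell_j)h_j\omega_j$ and $h_{j+1}\omega_{j+1}\le qh_j\omega_j$. Therefore \eqref{eq:pow} gives
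\begin{equation}\label{eq:par}
h_j\le\ell_j,\qquad D_j\ge\max\{2,\sigma(\ell_j)^{1/(A+1)}\},\qquad\omega_{j+1}\le\omega_j/4 .
\end{equation}
Put $\ell_0=1$, $w_0=|\phi(-1)|$ and $\omega_0=\max\{1,w_0,4\omega_1\}$. Define heating rates and radii by $f_0=\omega_0$, $R_0=1$ and
\begin{equation}\label{eq:f}
f_j=D_jf_{j-1},\qquad R_j^{2s}=\frac{\omega_j}{f_j}=\frac{w_j}{f_{j-1}}\qquad(j\ge1).
\end{equation}
Then $\sum_{i\le j}f_i\le2f_j$ and $(R_{j+1}/R_j)^{2s}\le1/D_{j+1}$.

Let $t_0=0$. For $j\ge0$ define $g_j$ and $t_{j+1}$ by
\[
g_j(t)=-\ell_j+Pf_j(t-t_j)_+,\qquad g_j(t_{j+1})=h_{j+1},
\]
and let $T=\lim t_j$. We have $t_{j+1}-t_j\le\frac54\ell_j/(Pf_j)$ and $\ell_{j+1}/f_{j+1}\le\frac18\ell_j/f_j$. It follows that
\begin{equation}\label{eq:time}
T-t_j\le\frac{2\ell_j}{Pf_j},\qquad g_j(T)\le h_{j+1}+\frac{2\ell_{j+1}}{D_{j+1}}=2h_{j+1}.
\end{equation}

Let $\Phi(x)=\big(2/(1+|x|^2)\big)^{(n-2s)/2}$. It is classical that $(-\Delta)^s\Phi$ is a positive multiple of $\Phi^{(n+2s)/(n-2s)}$; see \cite{CLO}. We have $\Phi\ge1$ in $B_1$, and we fix $a=a(n,s)\ge1$ such that $\Phi\le\frac12$ outside $B_a$. Stage $j$ of the construction uses a heated ball, a core and a hot reservoir:
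\[
S_j=B_{R_j},\qquad Z_j=B_{5R_j},\qquad E_j=B_{2aNR_j}\setminus B_{aNR_j}.
\]
Once $N$ is fixed, we take $\sigma_0$ so large that $E_{j+1}\subset B_{R_j/4}$ for all $j\ge0$. The kernel will steer $u$ in $S_j$ towards the target
\[
G_j(x,t)=\begin{cases}g_j(t),&x\notin Z_{j+1},\\ \min\{g_j(t),-\ell_{j+1}\},&x\in Z_{j+1}.\end{cases}
\]

\subsection{An approximate problem}
Fix $J\in\mathbb N$ and a small $\eps\in(0,h_{J+1})$. Let $k_\eps(z)=\min\{|z|^{-n-2s},1/\eps\}$, and let $L_\eps$ be the operator with kernel $k_\eps(x-y)$. Since $k_\eps$ is even, for every $\rho>0$,
\begin{equation}\label{eq:C2}
|L_\eps\psi|\le C\rho^{2-2s}\|D^2\psi\|_\infty+C\rho^{-2s}\operatorname{osc}\psi .
\end{equation}
Replace $\phi$ by its linear interpolants on $[-\eps,0]$ and on $[0,\eps]$. The new function is locally Lipschitz and satisfies \eqref{eq:phi}, and the parameters with index at most $J+1$ are unchanged. We keep the names $\phi$ and $\beta$ until Section~\ref{ss:limit}.

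Let $\Omega=Z_0=B_5$. Let $v^0=\omega_0$ on $E_0$ and $v^0=-w_0$ elsewhere. We solve
\begin{equation}\label{eq:approx}
\de_tu(x,t)=\int_{\R^n}(v(y,t)-v(x,t))K(x,y;t)\,dy\quad\text{in }\Omega,\qquad v=v^0\quad\text{at $t=0$ and outside }\Omega,
\end{equation}
where the kernel depends on $u$ through
\[
K(x,y;t)=k_\eps(x-y)+\sum_{j=0}^J\frac{\Gamma}{R_j^{2s}|E_j|}\Big(\vartheta_j(x,t)\mathbf 1_{E_j}(y)+\vartheta_j(y,t)\mathbf 1_{E_j}(x)\Big)
\]
and
\[
\vartheta_j=\mathbf 1_{S_j\times(t_j,T)}\min\big\{1,\ \eps^{-1}(G_j+\eps-u)_+\big\}.
\]
Thus, in $S_j\times(t_j,T)$, the $j$-th coupling is fully on where $u\le G_j$ and off where $u\ge G_j+\eps$. The couplings live on disjoint sets of pairs, on which $|x-y|\eqsim NR_j$. So for small $\eps$,
\begin{equation}\label{eq:Kb}
k_\eps(x-y)\le K(x,y;t)\le\Lambda k_\eps(x-y),\qquad\Lambda=1+C\Gamma N^{2s}.
\end{equation}

Problem \eqref{eq:approx} is an ordinary differential equation with locally Lipschitz right-hand side in the space of bounded Borel functions on $\Omega$. Once it is solved, we regard $K$ as a given kernel with operator $L$. We use the following comparison argument. Let $b$ be bounded and Lipschitz in $t$, with $b\le u$ at $t=0$ and outside $\Omega$. Suppose that $\de_tb\le L\phi(b)$ on $\{u<b\}$. On that set, $\de_t(b-u)\le C_\eps\sup_x(b-u)_+$. Gronwall's lemma then gives $b\le u$. Upper barriers work in the same way. In particular $-w_0\le v\le\omega_0$, and the solution exists for all $t\ge0$.

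\subsection{The reservoirs become hot}
\begin{lem}\label{lem:hot}
Given $P$, one can choose $\Gamma$ and then $N$ so that, for small $\eps$, we have $v\ge\omega_j/2$ in $E_j\times(t_j,T)$ for all $j\le J$.
\end{lem}
\begin{proof}
\emph{Step 1: the barrier for one stage.} Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $j\le J$ set
\[
\zeta_j=1-\chi\Big(\frac x{R_j}\Big),\qquad\tilde\zeta_j=\chi\Big(\frac x{10R_{j+1}}\Big),\qquad
\Psi_j=\Big(\chi\Big(\frac{2x}{R_j}\Big)-\Phi\Big(\frac x{NR_{j+1}}\Big)\Big)_+ .
\]
At each point at most one of these three functions is nonzero, and $\frac12\le\Psi_j\le1$ on $E_{j+1}$. Put
\[
m_j(t)=\big|\phi(\min\{g_j(t),0\})\big|,\qquad p_j(t)=\phi\big(\min\{g_j(t)_+,h_{j+1}\}\big),
\]
and
\[
V_j=p_j\Psi_j-W_j,\qquad W_j=\Big(m_j^A+(w_j^A-m_j^A)\,\zeta_j^{2A}+(w_{j+1}^A-m_j^A)_+\,\tilde\zeta_j^{2A}\Big)^{1/A}.
\]
The following properties are immediate.
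\begin{itemize}
\item[(i)] $-w_j\le V_j\le\min\{\phi(G_j),\omega_{j+1}\}$, and $V_j=-w_j$ if $x\notin S_j$ or $t\le t_j$.
\item[(ii)] For $t\ge t_{j+1}$ we have $V_j=-w_{j+1}$ on $Z_{j+1}$ and $\frac12\omega_{j+1}\le V_j\le\omega_{j+1}$ on $E_{j+1}$.
\end{itemize}
We claim that also
\begin{equation}\label{eq:V}
0\le\de_t\beta(V_j)\le A^2Pf_j,\qquad
L_\eps V_j\ge-Cf_j+cN^{-2s}f_{j+1}\mathbf 1_{E_{j+1}\times(t_{j+1},T)} .
\end{equation}

Let $b=\beta(V_j)$, which is continuous and nondecreasing in $t$. While $g_j<0$ we have $V_j=-W_j$ and $|\de_tW_j^A|\le|\de_tm_j^A|$. Moreover, $(m_j/W_j)^A\le|g_j|/|b|$ by \eqref{eq:pow}. Using \eqref{eq:phi} for $\beta$ and for $\phi$, we obtain
\[
\de_tb\le A|b|\,|\de_t\log W_j|\le A|b|\Big(\frac{m_j}{W_j}\Big)^A\frac{Ag_j'}{|g_j|}\le A^2g_j' .
\]
While $g_j>0$, the function $b$ changes only where $\Psi_j>0$. There $0<b\le g_j$, and $\de_tb\le Ab\,\de_t\log p_j\le A^2g_j'$. This proves the first claim.

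For the second claim, consider $F(\xi)=(m_j^A+|\xi|^{2A})^{1/A}$. It satisfies $|F'(\xi)|\le2|\xi|$ and $|F''|\le C$. We can write
\[
W_j=F(d\zeta_j)+F(\tilde d\tilde\zeta_j)-m_j\qquad\text{with }d^2\le w_j,\quad\tilde d^2\le w_{j+1}.
\]
By \eqref{eq:C2} and \eqref{eq:f},
\[
|L_\eps W_j|\le Cw_jR_j^{-2s}+Cw_{j+1}R_{j+1}^{-2s}\le Cf_j .
\]
Where $\Psi_j=0$ we have $L_\eps\Psi_j\ge0$. Where $\Psi_j>0$, dropping the positive part only decreases $L_\eps\Psi_j$. Hence, at such points,
\[
L_\eps\Psi_j\ge-CR_j^{-2s}+c\,(NR_{j+1})^{-2s}\,\Phi\Big(\frac x{NR_{j+1}}\Big)^{\frac{n+2s}{n-2s}}-o(1),
\]
uniformly as $\eps\to0$. Finally, $0\le p_j\le\omega_{j+1}\le\omega_j$, and $p_j=\omega_{j+1}$ for $t\ge t_{j+1}$. This proves \eqref{eq:V} for small $\eps$.

\emph{Step 2: the global barrier.} Let $V=v^0+\sum_{j\le J}(V_j+w_j)$ on $\R^n\times[0,T)$. Define the \emph{index} of $(x,t)$ as the largest $j\le J$ with $x\in S_j$ and $t>t_j$, if there is one. By (i) and (ii) the sum telescopes. So $V=V_j$ at points of index $j$, and $V=v^0$ at points without index. In particular, for $t>t_j$,
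\begin{equation}\label{eq:Vb}
\omega_j/2\le V\le\omega_j\quad\text{on }E_j,\qquad-\omega_j\le V\le\omega_j/4\quad\text{on }S_j .
\end{equation}

We check that $\de_t\beta(V)\le LV$ on $\{v<V\}$. Note that $L_\eps v^0\ge0$ in $\Omega$, and that $L_\eps V_i\ge0$ wherever $V_i$ takes its minimal value $-w_i$. At points of $\Omega$ without index no coupling acts, so $\de_t\beta(V)=0\le LV$.

Consider a point of index $j$ where $v<V$. By (i), $u<G_j$ there, so $\vartheta_j=1$. By \eqref{eq:Vb}, the $j$-th coupling contributes at least $\Gamma f_j/4$ to $LV$, and the couplings $i<j$ contribute nonnegative amounts. The only other coupling that can act is the $(j+1)$-st, and it acts only if $x\in E_{j+1}$ and $t>t_{j+1}$. Its contribution is at least
\[
-2\Gamma f_{j+1}|S_{j+1}|/|E_{j+1}|\ge-2\Gamma N^{-n}f_{j+1}.
\]
Together with \eqref{eq:V} and $\sum_{i\le j}f_i\le2f_j$, this gives
\[
LV-\de_t\beta(V)\ge\Big(\frac\Gamma4-A^2P-C\Big)f_j+\big(cN^{-2s}-2\Gamma N^{-n}\big)f_{j+1}\mathbf 1_{E_{j+1}\times(t_{j+1},T)} .
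\]
Choose $\Gamma$ so that the first bracket is nonnegative. Since $n>2s$, we can then choose $N$ so that the second one is too. By comparison $v\ge V$, and \eqref{eq:Vb} finishes the proof.
\end{proof}

\subsection{The cores stay cold}
We first bound the heat that reaches the centre of a ball on which no coupling acts.

\begin{lem}\label{lem:surv}
Let $B=B_\rho(x_0)\subset\Omega$, $I=[\tau,\tau']$, $m<0$ and $F\ge0$, and let $\bar\omega:I\to[0,\infty)$ be continuous. Suppose that $u(\cdot,\tau)\le m$ in $B$, that $\de_tu=L_\eps v$ on $\{u>m\}\cap(B\times I)$, and that
\[
v(x,t)\le\bar\omega(t),\qquad\int_{\R^n\setminus B}(v(y,t)-\bar\omega(t))_+\,k_\eps(x-y)\,dy\le F\qquad\text{for }(x,t)\in B\times I.
\]
Then
\[
u\le m+C\int_I\Big(F+\frac{\bar\omega(t)+|\phi(m)|}{\rho^{2s}}\Big)dt\quad\text{in }B_{\rho/4}(x_0)\times I .
\]
\end{lem}
\begin{proof}
Translate so that $x_0=0$. Let $z$ solve $\de_tz=L_\eps U+F$ in $B$ with $z(\cdot,\tau)=m$, where
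\[
U=\min\{\phi(\max\{z,m\}),\bar\omega\}\quad\text{in }B,\qquad U=\bar\omega\quad\text{outside }B.
\]
On $\{u>z\}$ we will compare $u$ with $z$. First we show that $z\ge m$ and that $z$ is radially nondecreasing. Write the equation as
\[
\de_tz+C_\eps z=\big(C_\eps z-\|k_\eps\|_{L^1}U\big)+k_\eps*U+F,
\]
with $C_\eps$ so large that the bracket is a nondecreasing function of $z$. If $z\ge m$, the right-hand side is at least $C_\eps m$. If $z$ is radially nondecreasing, so is the right-hand side. Indeed, $k_\eps$ and $\bar\omega-U$ are then nonnegative and radially nonincreasing, and hence so is their convolution. Picard iteration in this form therefore preserves both properties.

On $\{u>z\}\subset\{u>m\}$ we have $v\ge U$. Also $v-U\le(\phi(u)-\phi(z))_+$ throughout $B$. So on this set $\de_t(u-z)\le C_\eps\sup_B(u-z)_+$, and Gronwall's lemma gives $u\le z$.

Let $\psi=\chi(\cdot/\rho)$. By \eqref{eq:C2},
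\[
\frac d{dt}\int(z-m)\psi\,dx=\int_B(U-\bar\omega)L_\eps\psi\,dx+F\int\psi\,dx\le C\rho^n\Big(F+\frac{\bar\omega+|\phi(m)|}{\rho^{2s}}\Big).
\]
By radial monotonicity, the values of $z-m$ in $B_{\rho/4}$ are at most its mean over $B_{\rho/2}\setminus B_{\rho/4}$. The claim follows.
\end{proof}

\begin{lem}\label{lem:cold}
If $P=P(n,s,A)$ is large, then for all $j\le J$,
\begin{equation}\label{eq:cold}
u\le\max\{g_j+\eps,\ -\ell_j/4\}\quad\text{in }B_{4R_j}\times[t_j,T].
\end{equation}
\end{lem}
\begin{proof}
Assume \eqref{eq:cold} for all indices smaller than $j$. By \eqref{eq:time}, $v\le\phi(3h_i)\le3^A\omega_i$ in $B_{4R_{i-1}}\times[t_{i-1},T]$ for $1\le i\le j$. Also $v\le\omega_0$ everywhere. Summing over annuli and using \eqref{eq:f}, we get
\begin{equation}\label{eq:far}
\int_{|y|\ge4R_i}\frac{v_+(y,t)}{|y|^{n+2s}}\,dy\le Cf_i\qquad\text{for }i\le j,\quad t\in[t_i,T].
\end{equation}

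\emph{Step 1.} We show that
\begin{equation}\label{eq:buffer}
u\le-\ell_j/2\quad\text{on }B_{4R_j}\times\{t_j\}\ \text{ and on }\ (B_{4R_j}\setminus B_{2R_j})\times[t_j,T].
\end{equation}
Let $j\ge1$, and define $\tau$ by $g_{j-1}(\tau)=-\ell_j$. We apply Lemma~\ref{lem:surv} with
\[
\rho=R_j,\qquad m=-\ell_j+\eps,\qquad\bar\omega=\phi\big((g_{j-1}+\eps)_+\big),\qquad F=Cf_{j-1}.
\]
We take either $x_0\in B_{4R_j}$ and $I=[\tau,t_j]$, or $x_0\in B_{4R_j}\setminus B_{2R_j}$ and $I=[\tau,T]$. In both cases $B\subset Z_j$.

No coupling acts on $\{u>m\}\cap(B\times I)$. Indeed, $Z_j$ does not meet $E_i$ for $i\le j$. The couplings $i<j$ are off because $G_i\le-\ell_j$ on $Z_j$. Within $Z_j$, the couplings $i\ge j$ act only in $S_j\times(t_j,T)$, which does not meet $B\times I$. The other hypotheses of Lemma~\ref{lem:surv} follow from \eqref{eq:cold} and \eqref{eq:far} with index $j-1$.

By \eqref{eq:time}, $|I|\le3\ell_j/(Pf_{j-1})$ and $\int_I\bar\omega\,dt\le C\omega_jh_j/(Pf_{j-1})$. Using \eqref{eq:f} and $f_jh_j=2\ell_jf_{j-1}$, we conclude that
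\[
u(x_0,t)\le-\ell_j+\eps+C\,\frac{f_{j-1}\ell_j+f_jh_j}{Pf_{j-1}}\le-\frac34\ell_j+\frac CP\ell_j\qquad(t\in I).
\]
This gives \eqref{eq:buffer} for large $P$. For $j=0$ the same argument works with $\tau=0$, $m=-1$, $\bar\omega=\omega_0$ and $F=0$, since $T\le2/(Pf_0)$.

\emph{Step 2.} On $[t_j,T]$ let
\[
z(t)=\max\Big\{g_j(t)+\eps,\ -\frac{\ell_j}2+\frac P8f_j(t-t_j)\Big\}.
\]
Then $z'\ge Pf_j/8$, and the second entry is at most $-\ell_j/4$ by \eqref{eq:time}. Suppose that $u(x,t)>z(t)$ with $x\in B_{4R_j}$. By \eqref{eq:buffer}, $x\in B_{2R_j}$. The couplings $i\le j$ are off at this point, and the others only join points of $S_j$. Since $v(x,t)\ge-w_j\ge-\omega_j$, estimate \eqref{eq:far} gives
\[
\de_t(u-z)(x,t)\le C_\eps\sup_{B_{4R_j}}(u-z)_++Cf_j-\frac P8f_j .
\]
For large $P$, Gronwall's lemma and \eqref{eq:buffer} yield $u\le z$. This proves \eqref{eq:cold}.
\end{proof}

\subsection{Passage to the limit}\label{ss:limit}
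\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $J\to\infty$, with $\eps=\eps_J\to0$ small enough for the preceding lemmas. Denote the solutions and kernels by $u_J,v_J,K_J$, and let $\phi$ again be the original nonlinearity. The functions $u_J$ are uniformly bounded, and $v_J-\phi(u_J)\to0$ uniformly. We work on the time interval $(0,T+1)$. Along a subsequence, $u_J$, $v_J$ and $|x-y|^{n+2s}K_J$ converge weakly-$*$ to $u$, $\bar v$ and $|x-y|^{n+2s}K$. By \eqref{eq:Kb}, the kernel $K$ satisfies \eqref{eq:kernel} with $\lambda=1$.

Multiplying \eqref{eq:approx} by $v_J$ times the square of a cutoff gives, for each ball $B\Subset\Omega$,
\begin{equation}\label{eq:en}
\sup_J\int_0^{T+1}\!\!\iint_{B\times B}|v_J(x)-v_J(y)|^2k_{\eps_J}(x-y)\,dx\,dy\,dt<\infty .
\end{equation}
Let $0\le\psi\in C_c^\infty(\Omega)$, and let $\varrho_\delta$ be an even mollifier in space. By \eqref{eq:en},
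\[
\limsup_{J\to\infty}\|\psi\,(v_J-\varrho_\delta*v_J)\|_{L^2}=O(\delta^s).
\]
By \eqref{eq:approx} and \eqref{eq:en}, for fixed $\delta$ the functions $\varrho_\delta*(u_J\psi)$ are equicontinuous in $(x,t)$, so they converge uniformly. These two facts give $\iint u_Jv_J\psi\to\iint u\bar v\psi$. Consequently
\[
\iint(u_J-u)\big(\phi(u_J)-\phi(u)\big)\psi\,dx\,dt\to0 .
\]
Since $\phi$ is strictly increasing, $u_J\to u$ in measure, and $\bar v=\phi(u)$. By Fatou's lemma, $\phi(u)\in L^2(0,T+1;W^{s,2}(B))$.

In the weak formulation, the region $|x-y|<\delta$ contributes $O(\delta^{1-s})$ uniformly in $J$, by \eqref{eq:en} and the Cauchy--Schwarz inequality. On the complement we pair strong convergence of $v_J$ with weak-$*$ convergence of the kernels. Thus $u$ is a bounded weak solution for the kernel $K$. Lemmas~\ref{lem:hot} and~\ref{lem:cold} give, for every $j$,
\begin{equation}\label{eq:final}
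u>0\quad\text{a.e. in }E_j\times(t_j,T),\qquad u\le\max\{g_j,-\ell_j/4\}\quad\text{a.e. in }B_{4R_j}\times(t_j,T).
\end{equation}

Let $\ell\in(\ell_{j+1},\ell_j]$, and define $t_*>t_j$ by $g_j(t_*)=-\ell/4$. By \eqref{eq:time},
\[
T-t_*\le\frac{\ell/4+2h_{j+1}}{Pf_j}<\frac\ell{f_j}.
\]
By \eqref{eq:final}, $u\le-\ell/4$ in $B_{4R_j}\times(t_j,t_*)$. On the other hand, every cylinder $(0,T)+Q_r$ contains $E_i\times(t_i,T)$ for large $i$. Hence
\begin{equation}\label{eq:osc}
\eosc_{(0,T)+Q_r}u\ge\ell/4\qquad\text{if }r^{2s}\ge\ell/f_j .
\end{equation}

Finally, cover $[\ell,1]$ by the intervals $[q^{k+1},q^k]$ with $q^k\ge\ell$. On each of them $\kappa_+\le\kappa_+(q^k)+C$. For $k\ge1$ there are two possibilities. Either $\kappa_+(q^k)\le\log\sigma_0$, or $q^k=\ell_i$ for some $i\le j$, and then $\kappa_+(q^k)\le(A+1)\log D_i$ by \eqref{eq:par}. Therefore, for small $\ell$,
\[
\int_\ell^1\big(1+\kappa_+(\xi)\big)\frac{d\xi}\xi\le C\Big(\log\frac1\ell+\sum_{i=1}^j\log D_i\Big)\le C\log\frac{f_j}\ell .
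\]
With \eqref{eq:osc}, this proves the proposition for any $c_*\le1/(2sC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:ex} to $\phi$ and to $-\phi(-\,\cdot\,)$; the second choice exchanges $\kappa_+$ and $\kappa_-$. Change the sign of the second solution, and translate both in time so that $(0,T)$ becomes the origin. This gives two solutions $u_1,u_2$ for the nonlinearity $\phi$.

Let $\gamma=2/c_*$ and $\ell=\mu_\phi(r^\gamma)$, so that $\mathcal N(\ell)=\gamma\log\frac1r$. For at least one choice of sign,
\[
c_*\int_\ell^1\big(1+\kappa_\pm(\xi)\big)\frac{d\xi}\xi\ge\frac{c_*}2\mathcal N(\ell)=\log\frac1r .
\]
For that sign, $Q_r$ contains the cylinder of Proposition~\ref{prop:ex}. So the corresponding solution has oscillation at least $\ell/4$ in $Q_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If \eqref{eq:crit} holds, then $\mathcal N(\ell)\le C_\phi\log\frac1\ell$ for small $\ell$. Thus $\mu_\phi(r)\le r^{1/C_\phi}$ for small $r$, and Theorem~\ref{thm:upper} gives H\"older continuity.

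If \eqref{eq:crit} fails, choose $\xi_k\to0$ with $\mathcal N(\xi_k)/\log(1/\xi_k)\to\infty$, and put $r_k=\exp(-\mathcal N(\xi_k)/\gamma)$. Then $\mu_\phi(r_k^\gamma)=\xi_k$ and $\log\xi_k/\log r_k\to0$. By Theorem~\ref{thm:lower}, one of $u_1,u_2$ is not H\"older continuous at the origin with any exponent.
\end{proof}

\end{document}
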